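\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\htop}{h^u_{\mathrm{top}}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}

\title[Unstable entropy and dynamical coherence]{Unstable entropy and dynamical coherence for Anosov diffeomorphisms on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider an Anosov diffeomorphism of $\T^d$ whose unstable bundle has a dominated splitting. Humbert showed that its unstable topological entropy, the pressure of its center Jacobian and its homological growth rate agree if $d=3$, or if it can be deformed to its linear part through partially hyperbolic maps. We prove that the three numbers agree if and only if the diffeomorphism is dynamically coherent. One local integral manifold of the center bundle is enough, so they always agree when the center is one-dimensional. On an arbitrary closed manifold we give a criterion in terms of closed forms. For all dimensions of the bundles with center of dimension at least two, starting with $\T^4$, we construct Anosov diffeomorphisms for which the three numbers are distinct.
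\end{abstract}
\maketitle

\section{Introduction}
\subsection{Anosov diffeomorphisms with a dominated unstable bundle}
Let $M$ be a closed connected Riemannian manifold of dimension $d=d_s+d_c+d_u$, where $d_s,d_c,d_u\geq1$. We write $\mathcal A(M)=\mathcal A_{d_s,d_c,d_u}(M)$ for the set of transitive $C^2$ Anosov diffeomorphisms with a continuous invariant splitting
$$TM=E_s\oplus E_c\oplus E_u,\qquad \dim E_\bullet=d_\bullet,$$
such that $E_s$ is contracted, $E_{cu}:=E_c\oplus E_u$ is expanded and $E_u$ dominates $E_c$. Such a map is \emph{dynamically coherent} if it preserves a foliation with $C^1$ leaves tangent to $E_{cs}:=E_s\oplus E_c$. A \emph{center disc} is an embedded $C^1$ disc of dimension $d_c$, however small, which is tangent to $E_c$.

\subsection{Unstable entropy}
Three growth rates are attached to $f\in\mathcal A(M)$.
\begin{itemize}
\item The \emph{unstable topological entropy} $\htop(f)$ is the volume growth rate of strong unstable discs. It is the supremum of the unstable metric entropies $h^u_\mu(f)$, see \cite{HHW}. We write $\mathcal M^u(f)$ for the set of invariant probability measures attaining it.
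\item The \emph{center Jacobian} $J^c_f:=-\ln|\det df|_{E_c}|$ is H\"older continuous. It has a pressure $P(J^c_f)$ and a unique equilibrium state $\mu_{J^c_f}$.
\item We denote by $\lambda_u$ the spectral radius of $f^*$ on $H^{d_u}(M,\R)$. On $\T^d$ it is the product of the $d_u$ largest moduli of eigenvalues of the linear part $A$ of $f$.
\end{itemize}
The main theorem of Humbert's paper \cite[Theorem 1]{Hum1} states that for smooth $f\in\mathcal A(\T^3)$,
\begin{equation}\label{eq:main}
e^{\htop(f)}=\lambda_u=e^{P(J^c_f)},\qquad \mu_{J^c_f}\in\mathcal M^u(f).
\end{equation}
He later extended it to smooth $f\in\mathcal A(\T^d)$ which are connected to $A$ within the partially hyperbolic diffeomorphisms \cite{Hum2}. Our first result gives the exact range of validity of \eqref{eq:main} on tori. It assumes neither an isotopy nor a splitting for $A$.

\begin{theo}[Unstable entropy on tori]\label{theo1}
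For $f\in\mathcal A(\T^d)$, the following are equivalent:
\begin{enumerate}
\item $f$ satisfies \eqref{eq:main};
\item $P(J^c_f)=\ln\lambda_u$;
\item $f$ is dynamically coherent;
\item $f$ has a center disc.
\end{enumerate}
The implication $(4)\Rightarrow(1)$ holds on every nilmanifold.
\end{theo}
A continuous line field has integral curves by Peano's theorem, and $\lambda_u$ is a topological invariant. This gives the following.
\begin{corr}\label{cor1}
Let $M$ be a torus or a nilmanifold. Every $f\in\mathcal A_{d_s,1,d_u}(M)$ satisfies \eqref{eq:main}. On this set, $\htop$ is a locally constant conjugacy invariant.
\end{corr}

\subsection{Closed forms}
Theorem \ref{theo1} rests on a criterion which is valid on any manifold.
\begin{theo}[Cohomological criterion]\label{theo2}
Let $f\in\mathcal A(M)$, with $M$ and $E_u$ oriented. Then
\begin{equation}\label{eq:chain}
\ln\lambda_u\leq P(J^c_f)\leq h^u_{\mu_{J^c_f}}(f)\leq\htop(f),
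\end{equation}
and the following are equivalent:
\begin{enumerate}
\item[(a)] $f$ satisfies \eqref{eq:main};
\item[(b)] $P(J^c_f)=\ln\lambda_u$;
\item[(c)] some smooth closed $d_u$-form is positive on $E_u$ at every point.
\end{enumerate}
\end{theo}
\begin{corr}\label{cor2}
In the setting of either theorem, \eqref{eq:main} is both an open and a closed condition in $\mathcal A(M)$ for the $C^1$ topology.
\end{corr}

\subsection{Higher-dimensional center}
The restriction $d_c=1$ in Corollary \ref{cor1} is optimal: each of its conclusions fails in all the remaining dimensions.
\begin{theo}[Counterexamples]\label{theo3}
Let $d_s,d_u\geq1$, $d_c\geq2$ and $D>0$. There is a $C^\infty$ diffeomorphism $f\in\mathcal A_{d_s,d_c,d_u}(\T^d)$ such that
$$\ln\lambda_u<P(J^c_f)\leq h^u_{\mu_{J^c_f}}(f)<\htop(f)-D.$$
Moreover, a path in $\mathcal A_{d_s,d_c,d_u}(\T^d)$ joins $f$ to a topologically conjugate map $f_0$ with $\htop(f_0)<\htop(f)-D$.
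\end{theo}
By Theorem \ref{theo1} and Corollary \ref{cor2}, no map in the connected component of $f$ has a center disc. We do not know whether \eqref{eq:main} implies dynamical coherence on manifolds other than tori.

\subsection{Comparison with existing results}
\subsubsection{Unstable entropy}
The closest results are those of \cite{Hum1,Hum2}. The proof in \cite{Hum2} uses three properties which Fisher, Potrie and Sambarino \cite{FPS} derive from the isotopy: dynamical coherence, a global product structure between center stable and strong unstable leaves, and the fact that the conjugacy to $A$ preserves the center and center stable foliations. Theorem \ref{theo1} replaces all of them by one center disc and supplies a converse. The last two inequalities in \eqref{eq:chain} are Humbert's. Local constancy of $\htop$ near linear maps goes back to Hua, Saghin and Xia \cite{HSX}. We do not discuss Margulis measures, for which we refer to \cite{Hum1,Hum2,BSYY}.

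\subsubsection{Closed forms}
Saghin \cite{Sa} proved that condition (c) implies $\htop(f)=\ln\lambda_u$ for any partially hyperbolic diffeomorphism. The new part of Theorem \ref{theo2} is that (c) is necessary, and that it already follows from (b). We use Plante's averaging of leaves of subexponential growth \cite{Pl}, and we smooth positive currents as Sullivan does in \cite{Su}.

\subsubsection{Integrability}
Saturating center curves by stable leaves is an idea of Brin, Burago and Ivanov \cite{BBI}. In \S\ref{sec5} we treat the slices of a current as a measure-valued function, a point of view taken from geometric measure theory, see \cite{AK}. The oscillating shears of \S\ref{sec6} are modeled on the corrugations of convex integration \cite{Gr}.

\subsection{Structure of the paper}
In \S\ref{sec2} we describe the asymptotics of $f^*$ on $d_u$-forms. In \S\ref{sec3} we deduce Theorem \ref{theo2}. In \S\ref{sec4} we build a closed current out of a center disc. In \S\ref{sec5} we recover the center stable foliation from the value of the pressure, which completes the proof of Theorem \ref{theo1}. Theorem \ref{theo3} is proved in \S\ref{sec6}.

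\section{Preliminaries}\label{sec2}
Throughout the paper, $k:=d_u$ and $P:=P(J^c_f)$. We set $\Jac^\bullet_n:=|\det df^n|_{E_\bullet}|$ and $\Jac^\bullet:=\Jac^\bullet_1$.

\subsection{Invariant manifolds}
We denote by $\W^s,\W^u,\W^{cu}$ the foliations tangent to $E_s,E_u,E_{cu}$, and also their lifts to the universal cover $\widetilde M$. Balls in the leaves are written $\W^\bullet(x,\delta)$. Since $f$ is transitive and $M$ is connected, $f$ is mixing and $\W^s$ is minimal.

\subsubsection{Nilmanifolds}\label{sec:nil}
Suppose that $M$ is a nilmanifold, for instance a torus. Then $\widetilde M$ has polynomial volume growth. By the theorem of Franks and Manning \cite{Fr,Ma}, every Anosov diffeomorphism of $M$ is conjugate to a hyperbolic automorphism. It is therefore transitive and has \emph{global product structure}: for each $o\in\widetilde M$, the map $(x,y)\mapsto\W^s(x)\cap\W^{cu}(y)$ is a homeomorphism from $\W^{cu}(o)\times\W^s(o)$ to $\widetilde M$. Moreover, the leafwise distances from $\W^s(x)\cap\W^{cu}(y)$ to $x$ and to $y$ are bounded in terms of $d(x,y)$.

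\subsubsection{Orientations}
In \S\S\ref{sec2}--\ref{sec5} we assume that $M$ and $E_u$ are oriented and that $f$ preserves both orientations. This is no loss of generality. Passing to an iterate multiplies the three growth rates by the same integer. In Theorem \ref{theo1} we may also pass to a finite cover, which changes neither $\htop$, nor $P$, nor the real cohomology of a nilmanifold.

\subsubsection{Plaques}
Let $S$ be a $C^1$ submanifold with $TS=E_c$ or $TS=E_{cs}$. These bundles are uniformly continuous, so there is $\delta_0\in(0,1/4)$, independent of $S$, with the following property. If $\delta\leq\delta_0$ and the intrinsic $2\delta$-ball around $x$ is relatively compact in $S$, then the intrinsic $\delta$-ball is a graph in the exponential chart at $x$. Its domain contains the $\delta/2$-ball of $T_xS$, and its slope tends to $0$ uniformly with $\delta$. We call it a \emph{$\delta$-plaque}.

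\subsection{Unstable entropy}
We use the following results of Hu, Hua and Wu \cite[Theorems C and D]{HHW}: for small $\delta>0$,
$$\htop(f)=\sup_{x\in M}\limsup_{n\to\infty}\frac1n\ln\Vol\big(f^n\W^u(x,\delta)\big)=\sup_\mu h^u_\mu(f).$$
For ergodic $\mu$, the Ledrappier--Young formula \cite{LY} (see also \cite{HHW}) gives
\begin{equation}\label{eq:LY}
h_\mu(f)+\int J^c_f\,d\mu\leq h^u_\mu(f)\leq\int\ln\Jac^u\,d\mu.
\end{equation}
Taking $\mu=\mu_{J^c_f}$ yields the last two inequalities of \eqref{eq:chain}.

\subsection{Center Jacobian}
For a H\"older function $\psi$, set $\psi_n:=\sum_{j<n}\psi\circ f^j$ and $\widehat P(\psi):=P(\psi-\ln\Jac^{cu})$. The function $J^c_f$ is cohomologous to $\ln\Jac^u-\ln\Jac^{cu}$, so $P=\widehat P(\ln\Jac^u)$. The next lemma is a form of the Ruelle--Perron--Frobenius theorem. It replaces the analysis of the first resonance in \cite{Hum1,Hum2}.

\begin{lemm}\label{lem:RPF}
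There are finite positive measures $\nu,\vartheta$ of full support such that for all $a,b\in C^0(M)$,
$$\lim_{n\to\infty}e^{-n\widehat P(\psi)}\int_Ma\,(b\circ f^n)\,e^{\psi_n}\,d\vol=\nu(a)\vartheta(b).$$
\end{lemm}
\begin{proof}
A Markov partition codes $f$ by a mixing subshift $(\Sigma,\sigma)$, injectively over a set of full volume \cite{Bo}. We lift $\vol$ to $\Sigma$ and allow $a,b\in C^0(\Sigma)$. Let $\mathcal L_\varphi$ be the transfer operator of a potential $\varphi$ on the one-sided shift $\Sigma^+$.

The stable and unstable holonomies have H\"older Jacobians. So in each rectangle, $\vol$ has a positive H\"older density with respect to the product of the stable and unstable volumes. This has two standard consequences. First, the projection $m$ of $\vol$ to $\Sigma^+$ satisfies $\mathcal L_\varphi^*m=m$ for a H\"older function $\varphi$ cohomologous to $-\ln\Jac^{cu}$. Second, the projection of $a\,\vol$ is $\bar a\,m$ with $\bar a\in C^0(\Sigma^+)$.

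By \cite[Lemma 1.6]{Bo}, $\psi$ differs from a H\"older function on $\Sigma^+$ by a coboundary $g-g\circ\sigma$. Absorbing $e^g$ into $a$ and $e^{-g}$ into $b$, we may assume that $\psi$ is defined on $\Sigma^+$. Suppose that $b$ depends only on the coordinates of index at least $-r$. Then $B:=e^{\psi_r}\,b\circ\sigma^r$ is defined on $\Sigma^+$, and
$$\int a\,(b\circ\sigma^n)e^{\psi_n}d\vol=\int B\,\mathcal L_{\psi+\varphi}^{n-r}\bar a\,dm.$$
By \cite[Theorem 1.7]{Bo}, $e^{-n\widehat P(\psi)}\mathcal L^n_{\psi+\varphi}\bar a$ converges uniformly to $\nu^+(\bar a)h$, where $h>0$ and $\nu^+$ has full support. Hence the limit exists and equals $\nu^+(\bar a)\cdot e^{-r\widehat P(\psi)}\int Bh\,dm$. Each factor is a linear functional which is positive on nonzero nonnegative functions. The case $a=b=1$ bounds the normalized integrals by $C\|a\|_\infty\|b\|_\infty$, so the conclusion extends to all $b$ by density.
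\end{proof}

From now on $\nu,\vartheta$ are the measures associated with $\psi=\ln\Jac^u$. Let $\alpha$ be the continuous $k$-form with kernel $E_{cs}$ which restricts to the volume form of $E_u$. For a $k$-form $\omega$, define the function $\omega^u$ by $\omega|_{E_u}=\omega^u\alpha|_{E_u}$. Decompose the exterior powers of $TM$ according to $E_u\oplus E_{cs}$. Domination and the expansion of $E_u$ then give $\theta<1$ such that, pointwise,
\begin{equation}\label{eq:dom}
\begin{split}
\|(f^n)^*\omega-(\omega^u\circ f^n)\,\Jac^u_n\,\alpha\|&\leq C\theta^n\,\Jac^u_n\,\|\omega\|_\infty,\\
\|{\textstyle\bigwedge^{k-1}}df^n\|&\leq C\theta^n\,\Jac^u_n.
\end{split}
\end{equation}

We regard a $k$-form $\omega$ as the current $\tau\mapsto\int\tau\wedge\omega$ on $(d-k)$-forms. For a finite measure $m$, let $m\alpha$ be the current $\tau\mapsto\int(\tau\wedge\alpha/\vol)\,dm$. Its value depends only on $\tau|_{E_{cs}}$. A current is \emph{closed} if it vanishes on exact forms. Set $T:=\nu\alpha$. By Lemma \ref{lem:RPF} and \eqref{eq:dom}, for every continuous $k$-form $\omega$,
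\begin{equation}\label{eq:conv}
\sup_n\|e^{-nP}(f^n)^*\omega\|_{L^1}<\infty,\qquad e^{-nP}(f^n)^*\omega\longrightarrow\vartheta(\omega^u)\,T,
\end{equation}
where the convergence is tested against continuous forms. By Poincar\'e duality, the $L^1$ bound implies $\lambda_u\leq e^P$. This completes the proof of \eqref{eq:chain}.

\section{Closed forms which are positive on the strong unstable bundle}\label{sec3}
In this section, we prove Theorem \ref{theo2} together with a fourth equivalent condition.
\begin{prop}\label{prop:crit}
Conditions {\rm(a)}, {\rm(b)} and {\rm(c)} are each equivalent to:
\begin{enumerate}
\item[(d)] there is a nonzero finite positive measure $m$ such that $m\alpha$ is closed.
\end{enumerate}
\end{prop}
\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial.

\textbf{(b) implies (d).} Choose closed complex forms $\omega,\tau$ such that $\int\tau\wedge\omega=1$ and $[\omega]$ is an eigenvector of $f^*$ with eigenvalue of modulus $e^P$. Then $|e^{-nP}\int\tau\wedge(f^n)^*\omega|=1$ for all $n$. By \eqref{eq:conv}, $\vartheta(\omega^u)\neq0$. So $T$ is a limit of closed forms, and it is closed.

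\textbf{(d) implies (c).} Take smooth vector fields $X_1,\dots,X_r$ spanning $TM$. For $h\in\R^r$, let $\phi_h$ be the time-one map of $\sum h_iX_i$. Let $\chi\geq0$ be a smooth function supported near $0\in\R^r$, with $\chi(0)>0$. The current
$$\omega:=\int(\phi_h)_*(m\alpha)\,\chi(h)\,dh$$
is closed. It is a smooth form, because $h\mapsto\phi_h(x)$ is a submersion near $0$. Since $\phi_h$ is $C^1$-close to the identity, $(\phi_h)_*\alpha$ is uniformly positive on $E_u$. Hence $\omega^u\geq0$ everywhere, and $\omega^u>0$ on the support of $m$. As $\vartheta$ has full support, $\vartheta(\omega^u)>0$, and \eqref{eq:conv} shows that $T$ is closed. Now repeat the smoothing with $\nu$ in place of $m$. Since $\nu$ has full support, we obtain (c).

\textbf{(c) implies (a).} By \eqref{eq:chain}, it suffices to prove Saghin's inequality $\htop(f)\leq\ln\lambda_u$. Let $\omega$ be given by (c), and fix $\lambda>\lambda_u$. For a harmonic $k$-form $\xi$, write $f^*\xi=B\xi+d(\beta\xi)$. Here $B$ is the action on cohomology, and $\beta$ is a linear map to $C^1$ forms of degree $k-1$. Write also $\omega=\xi+d\beta_0$ with $\xi$ harmonic. By induction,
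$$(f^n)^*\omega=B^n\xi+d\Big((f^n)^*\beta_0+\sum_{j<n}(f^j)^*\beta B^{n-1-j}\xi\Big).$$
Set $V_n:=\sup_x\Vol(f^n\W^u(x,\delta))$. Multiply the identity by a Lipschitz cutoff which equals $1$ on $\W^u(x,\delta)$ and is supported in $\W^u(x,2\delta)$, and integrate over the leaf. The larger ball is covered by a bounded number of $\delta$-balls. So Stokes' formula, \eqref{eq:dom} and $\min\omega^u>0$ give
$$V_n\leq C\lambda^n+C\sum_{j\leq n}\lambda^{n-j}\theta^jV_j.$$
The finite number $v:=\limsup V_n^{1/n}$ therefore satisfies $v\leq\max(\lambda,\theta v)$. Hence $e^{\htop(f)}\leq v\leq\lambda$, and we let $\lambda$ tend to $\lambda_u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
The bundles depend continuously on $f$, so (c) is open. By structural stability $P(J^c_f)$ depends continuously on $f$, while $\lambda_u$ is locally constant. So (b) is closed.
\end{proof}

\section{From a center disc to a closed current}\label{sec4}
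In this section, $M$ is a nilmanifold and $F$ is a lift of $f$ to $\widetilde M$.
\begin{prop}\label{prop:disc}
If $f$ has a center disc, then $f$ satisfies \eqref{eq:main}.
\end{prop}
Let $D\subset\widetilde M$ be the interior of a compact center disc, and fix $o\in D$. Then $D\subset\W^{cu}(o)$. Define
$$S_n:=\bigcup_{x\in F^nD}\W^s(x),\qquad o_n:=F^no.$$
By global product structure, $S_n$ is an embedded topological manifold of dimension $d-k$, and $\overline{S_n}\setminus S_n$ is the stable saturation of $F^n\partial D$. Since $F$ expands unstable leaves, \S\ref{sec:nil} also gives
\begin{equation}\label{eq:far}
d(o_n,\overline{S_n}\setminus S_n)\longrightarrow\infty.
\end{equation}

\begin{lemm}\label{lem:sat}
Each $S_n$ is a $C^1$ submanifold tangent to $E_{cs}$.
\end{lemm}
\begin{proof}
It suffices to treat $S_0$. We claim that if $x_i\neq y_i$ converge in $S_0$ to the same point $z$, then every limit direction of the secants $x_iy_i$ lies in $E_{cs}(z)$. Granting this, the projection to $E_{cs}(z)$ in a chart is injective on $S_0$ near $z$. By invariance of domain, $S_0$ is locally a graph. The claim then says that this graph is differentiable with tangent space $E_{cs}$, so it is $C^1$.

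Suppose that the claim fails. Fix a thin cone field around $E_u$ in an adapted metric. Choose $\delta$ so small that $F$ expands the secants of length at most $\delta$ lying in this cone, and keeps them in the cone. After applying a fixed iterate of $F$ and extracting a subsequence, we may assume that the secants $x_iy_i$ lie in the cone.

Let $\bar x_i,\bar y_i\in D$ be the stable projections of $x_i,y_i$. Let $n_i$ be the first time at which one of the following exceeds $\delta$: the distance from $F^nx_i$ to $F^ny_i$, or the intrinsic distance in $F^nD$ from $F^n\bar x_i$ to $F^n\bar y_i$. Then $n_i$ is finite and tends to infinity, and both distances are at most $C\delta$ at time $n_i$. At that time the second pair lies in a $C\delta$-plaque of $F^{n_i}D$. So its secant is close to $E_c$, and its intrinsic and ambient distances are almost equal. The secant of the first pair is close to $E_u$. By stable contraction, the two pairs are at distance $o(1)$ from each other. Thus both secants have length at least $\delta/2$ and asymptotically the same direction, a contradiction.
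\end{proof}

Let $S_n(R)$ be the intrinsic ball of radius $R$ around $o_n$. By \eqref{eq:far}, it is relatively compact in $S_n$ when $n$ is large.
\begin{lemm}\label{lem:poly}
There are $C,N>0$ such that, for every $R\geq2$ and all sufficiently large $n$, one has $\Vol\,S_n(R-1)\leq CR^N$.
\end{lemm}
\begin{proof}
We first show that for large $n$, if $x,y\in S_n(R)$ and $y\in\W^u(x,1)$, then $x=y$. Join $x$ to $y$ in $S_n(R)$, and project the path to $\W^{cu}(x)$ along stable leaves. We get a path from $x$ to $y$ in $S_n\cap\W^{cu}(x)$ whose leafwise diameter is bounded in terms of $R$. For some $j=j(R)$, its image under $F^{-j}$ has diameter much smaller than $\delta_0$, and so does $F^{-j}\W^u(x,1)$. By \eqref{eq:far}, for large $n$ the point $F^{-j}x$ is the center of a $\delta_0$-plaque of $S_{n-j}$. The image path is too small to leave this plaque. A plaque meets a local strong unstable leaf at most once, so $x=y$.

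Now take two points of $S_n(R-1)$ at intrinsic distance at least $\delta_0$. Their ambient distance is at least a uniform constant $\delta_1>0$. Otherwise the local strong unstable leaf of the first point would meet the $\delta_0$-plaque around the second, which we have just excluded. So a maximal intrinsically $\delta_0$-separated subset of $S_n(R-1)$ is $\delta_1$-separated in a ball of radius $R$ of $\widetilde M$. Polynomial growth bounds its cardinality by $CR^N$. The plaques centered at its points cover $S_n(R-1)$ and have bounded volume.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
Let $R$ be a large integer, and take $n$ as in Lemma \ref{lem:poly}. The volume of $S_n(1)$ is uniformly bounded below. So there is an integer $r\in[1,R-2]$ with
$$\Vol\,S_n(r+1)\leq(1+\varepsilon_R)\Vol\,S_n(r),\qquad\text{where }\varepsilon_R\to0\text{ as }R\to\infty.$$
Let $\chi:S_n\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $S_n(r)$ and to $0$ outside $S_n(r+1)$. Consider the current on $M$ given by
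$$\tau\longmapsto\frac1{\Vol\,S_n(r)}\int_{S_n}\chi\,\tau.$$
For the appropriate orientation of $E_{cs}$, it equals $m_R\alpha$, where $m_R$ is a positive measure whose mass is bounded above and below. By Stokes' formula, its value on $d\tau'$ is at most $C\varepsilon_R\|\tau'\|_\infty$ in modulus. Any weak limit of $m_R$ therefore satisfies condition (d) of Proposition \ref{prop:crit}.
\end{proof}

\section{From the pressure to the center stable foliation}\label{sec5}
In this section, $M=\T^d$. Let $F$ be a lift of $f$, and let $H$ be the homeomorphism of $\R^d$ such that $H\circ F=A\circ H$ and $H-\Id$ is periodic.
\begin{prop}\label{prop:coh}
Suppose that $P=\ln\lambda_u$. Then $A$ has a dominated splitting $\R^d=E^A_{cs}\oplus E^A_u$ with $\dim E^A_u=k$, and the sets $H^{-1}(x+E^A_{cs})$ are $C^1$ submanifolds tangent to $E_{cs}$. In particular, $f$ is dynamically coherent.
\end{prop}
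We will decompose $T$ along these sets and show that the pieces have integer multiplicities. The following lemma then produces an integral manifold.

\subsection{A regularity lemma}
\begin{lemm}\label{lem:reg}
Let $Z\subset\R^{d-k}$ and $X\subset\R^k$ be open balls, and let $b_i:Z\times X\to\R^k$, $1\leq i\leq d-k$, be continuous with $|b_i|\leq1$. Let $(\eta_z)_{z\in Z}$ be a measurable family of finite sums of Dirac masses on $X$ with positive integer weights. Suppose that the measure $\eta:=\eta_z\,dz$ is finite and nonzero, and that
\begin{equation}\label{eq:cont}
\forall i,\ \forall\psi\in C^1_c(Z\times X),\qquad\eta(\partial_{z_i}\psi+b_i\cdot\nabla_x\psi)=0.
\end{equation}
Then the support of $\eta$ contains the graph of a $C^1$ map $z\mapsto x(z)$, defined on a ball, such that $\partial_{z_i}x=b_i(z,x)$.
\end{lemm}
\begin{proof}
If $\psi$ is $C^1$ and vanishes for $x$ outside a compact subset of $X$, then \eqref{eq:cont} says that $g_\psi(z):=\eta_z(\psi(z,\cdot))$ has weak derivatives
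\begin{equation}\label{eq:weak}
\partial_{z_i}g_\psi=\eta_z(\partial_{z_i}\psi+b_i\cdot\nabla_x\psi).
\end{equation}
Take any point of $Z\times X$ as the origin. For $z$ near $0$, apply \eqref{eq:weak} to $\psi=\chi(|x|+\sum_iz_i)$, where $\chi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,\varepsilon]$ and to $0$ on $[2\varepsilon,\infty)$. All the derivatives of $g_\psi$ are then nonpositive. So, almost everywhere near $0$, $g_\psi$ is bounded by its average over a fixed small cube in the negative orthant. It follows that $\eta_z(K)$ is locally essentially bounded in $z$, for each compact $K\subset X$.

By \eqref{eq:weak} again, $g_\psi$ is locally Lipschitz for every $\psi\in C^1_c(X)$. After a change on a null set, $z\mapsto\eta_z$ is therefore continuous against test functions in $C_c(X)$. Its values are locally finite sums of Dirac masses with positive integer weights, since this class is closed.

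Among all atoms of all the $\eta_z$, choose an atom $x_0$ of $\eta_{z_0}$ with the smallest weight $q$. Let $B\Subset X$ be a ball around $x_0$ whose closure contains no other atom of $\eta_{z_0}$. For $z$ near $z_0$ we have $\eta_z(B)=q$. By minimality, $\eta_z|_B=q\delta_{x(z)}$, and $x(z)$ is continuous. Apply \eqref{eq:weak} to functions supported in $B$ which agree near $x_0$ with the coordinates of $x$. We obtain $\partial_{z_i}x=b_i(z,x(z))$ weakly. The right-hand side is continuous, so $x(\cdot)$ is $C^1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:coh}}
\textbf{The linear splitting.} By \eqref{eq:conv}, $\lambda_u^{-n}(f^*)^n$ converges on $H^k(\T^d,\R)=\bigwedge^k(\R^d)^*$ to a map of rank at most one. So $\lambda_u$ is a simple eigenvalue of $\bigwedge^kA$, and the only one of its modulus. Hence the $k$-th and $(k+1)$-th largest moduli of eigenvalues of $A$ differ, which gives the splitting. The unstable space of $A$ has dimension $d_c+k$, so $E^A_u$ is expanded.

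Let $\pi$ be the projection onto $E^A_u$ along $E^A_{cs}$, and set
$$u_n:=A^{-n}\pi F^n,\qquad u:=\pi H=A^{-n}\pi HF^n.$$
Then $u_n\to u$ uniformly, and the sets in the proposition are the fibers of $u$. Let $dv$ be a constant volume form on $E^A_u$. The periodic forms $u_n^*dv=\lambda_u^{-n}(F^n)^*\pi^*dv$ all lie in the same nonzero cohomology class. By \eqref{eq:conv}, they are bounded in $L^1$ and converge to a nonzero multiple of $T$. We normalize $dv$ so that the limit is $T$. For every $\phi\in C_c^\infty(E^A_u)$, the current
\begin{equation}\label{eq:phiT}
(\phi\circ u)\,T=\lim_{n\to\infty}u_n^*(\phi\,dv)
\end{equation}
is then closed on $\R^d$.

\textbf{Slices have integer weights.} Choose linear coordinates $(z,x)\in\R^{d-k}\times\R^k$ and a small product of balls $Z\times X$ on which $E_{cs}$ is spanned by vectors $\partial_{z_i}+b_i\cdot\nabla_x$ with $|b_i|\leq1$. We arrange that $dz\wedge dx$ and $dz\wedge\alpha$ are positive. For almost every $(v,z)$, define a signed measure on $X$ by
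$$\eta^n_{v,z}:=\sum_{x\in X,\ u_n(z,x)=v}\mathrm{sgn}\big(\det\partial_xu_n(z,x)\big)\,\delta_x.$$
The area formula and the $L^1$ bound give
\begin{equation}\label{eq:area}
\int\phi(v)\,\eta^n_{v,z}(\psi)\,dv=\int_{\{z\}\times X}\psi\,u_n^*(\phi\,dv),\qquad\iint\|\eta^n_{v,z}\|\,dv\,dz\leq C.
\end{equation}
The map $u_1-u_0$ is periodic. The linear homotopy from $u_0$ to $u_1$ therefore writes $u_1^*(\phi\,dv)-u_0^*(\phi\,dv)$ as $d\beta$, with $\|\beta\|_\infty\leq C\|\phi\|_\infty$. Applying this to $\phi\circ A^{-n}$, we get
$$u_{n+1}^*(\phi\,dv)-u_n^*(\phi\,dv)=\lambda_u^{-n}\,d(F^n)^*\beta_n,\qquad\|\beta_n\|_\infty\leq C\|\phi\|_\infty.$$
Let $\psi\in C^1_c(X)$. Integrate by parts in \eqref{eq:area}, take the supremum over $\|\phi\|_\infty\leq1$, and then integrate in $z$. By \eqref{eq:dom} and Lemma \ref{lem:RPF},
$$\iint|\eta^{n+1}_{v,z}(\psi)-\eta^n_{v,z}(\psi)|\,dv\,dz\leq C\|\psi\|_{C^1}\theta^n\lambda_u^{-n}\int_{Z\times X}\Jac^u_n\leq C\|\psi\|_{C^1}\theta^n.$$
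So $\eta^n_{v,z}(\psi)$ converges in $L^1$ and almost everywhere, simultaneously for a countable dense set of functions $\psi$. By Fatou's lemma, for almost every $(v,z)$ the masses $\|\eta^n_{v,z}\|$ are bounded along a subsequence. The limit is thus given by a finite integer combination $\eta_{v,z}$ of Dirac masses, and $\iint\|\eta_{v,z}\|\,dv\,dz<\infty$.

\textbf{One fiber contains an integral manifold.} Set $\eta_v:=\eta_{v,z}\,dz$. Passing to the limit in \eqref{eq:area} with the help of \eqref{eq:phiT}, we find
\begin{equation}\label{eq:disint}
\int\phi(v)\,\eta_v(\psi)\,dv=\big\langle(\phi\circ u)\,T,\psi\,dz\big\rangle,
\end{equation}
first for products $\psi_1(z)\psi_2(x)$, and then for all $\psi\in C_c(Z\times X)$. So $\eta_v\,dv$ is the image of a nonzero positive measure under $(u,\Id)$. Hence, for almost every $v$, $\eta_v$ is nonnegative and carried by $u^{-1}(v)$. It is nonzero for a set of $v$ of positive measure.

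For $\psi\in C^1_c(Z\times X)$, the exact form $d(\psi\,\iota_{\partial_{z_i}}dz)$ agrees on $E_{cs}$ with $(\partial_{z_i}\psi+b_i\cdot\nabla_x\psi)\,dz$. Since $(\phi\circ u)T$ is closed for every $\phi$, \eqref{eq:disint} shows that $\eta_v$ satisfies \eqref{eq:cont} for almost every $v$. By Lemma \ref{lem:reg}, some fiber of $u$ contains a $C^1$ disc of dimension $d-k$ tangent to $E_{cs}$. Intersecting it with a local unstable leaf, we obtain a center disc $D$ on which $u$ is constant.

\textbf{All fibers are integral manifolds.} Let $S_n$ be the manifolds built from $D$ in \S\ref{sec4}. Each lies in a fiber of $u$, because $u$ is constant on stable leaves and $u\circ F=A\circ u$. Given $\varepsilon>0$, there is $R$ such that every stable ball of radius $R$ is $\varepsilon$-dense in $\T^d$. For large $n$, by \eqref{eq:far} and Lemma \ref{lem:sat}, every point of $\W^s(o_n,R)$ is the center of a $\delta_0$-plaque of $S_n$. Integer translations permute the fibers of $u$. So a dense set of points of $\R^d$ are centers of $\delta_0$-plaques which are tangent to $E_{cs}$ and contained in fibers.

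By the Arzel\`a--Ascoli theorem, every point of $\R^d$ is then the center of a $C^1$ disc of dimension $d-k$, tangent to $E_{cs}$ and contained in its fiber. The fibers are topological manifolds of the same dimension. By invariance of domain these discs are open in the fibers, which proves the proposition.\qed

\begin{proof}[Proof of Theorem \ref{theo1}]
The implication $(1)\Rightarrow(2)$ is trivial. Proposition \ref{prop:coh} gives $(2)\Rightarrow(3)$; the foliation it describes is invariant under $F$ and $\Z^d$, even if we first passed to an iterate and a cover. For $(3)\Rightarrow(4)$, intersect a center stable leaf with a local unstable leaf. Finally, $(4)\Rightarrow(1)$ is Proposition \ref{prop:disc}.
\end{proof}

\section{Construction of the counterexamples}\label{sec6}
In this section, we prove Theorem \ref{theo3}. We first build expanding maps of $\T^3$ which preserve a cone field and involve a shear of arbitrarily large amplitude. We make the amplitude large only in a thin tube around a segment $\gamma$, which keeps the pressure under control. We then arrange that the image of $\gamma$ runs along $\gamma$ many times, which makes the unstable entropy large. Finally we realize this dynamics along the unstable leaves of an Anosov diffeomorphism.

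\subsection{A cone field on the $3$-torus}
Write $x=(t,p,q)\in\T^3$ and $v=(v_t,v_p,v_q)\in\R^3$. Define closed convex cones
$$K_p:=\{|v_q|\leq10v_p,\ 100|v_t|\leq v_p\},\qquad K_q:=\{|v_p|\leq10v_q,\ 100|v_t|\leq v_q\},$$
and $K_0:=K_p\cap K_q$. Set
$$K(t):=\begin{cases}K_p&\text{if }\sin2\pi t>1/4,\\K_0&\text{if }|\sin2\pi t|\leq1/4,\\K_q&\text{if }\sin2\pi t<-1/4.\end{cases}$$
Define smaller cones $K'_\bullet\subset K''_\bullet$ in the same way, replacing the constants $(10,100)$ by $(9,200)$ and $(9.5,150)$ respectively. The loops
\begin{align*}
e(t)&:=(0,\ \cos4\pi t+2\sin2\pi t,\ \cos4\pi t-2\sin2\pi t),\\
\hat e(t)&:=(\sin2\pi t,\ \cos4\pi t,\ 0)
\end{align*}
have zero mean, so they have periodic primitives $G$ and $\widehat G$. If $s:=\sin2\pi t\geq-1/4$, then $e_p=1+2s-2s^2\geq3/8$, and so $|e_q|\leq3\leq8e_p$. The symmetric statement holds if $s\leq1/4$. Hence there is $\varepsilon_0>0$ such that
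\begin{equation}\label{eq:ball}
\forall t,\qquad B(e(t),\varepsilon_0)\subset K'(t).
\end{equation}
Let $b:\T\to[0,11]$ be smooth, equal to $0$ where $K(t)=K_p$ and to $11$ where $K(t)=K_q$. For a positive integer $m$, set
$$\Psi(x):=x+\frac1m\,b(t)\,\widehat G(mq),\qquad\zeta(x):=b(t)\sin2\pi mq.$$

\begin{lemm}\label{lem:shear}
For large $m$, $\Psi$ is a diffeomorphism of $\T^3$, and there is $c_0>0$ with the following property. Let $v\in K(t)$ and $v':=d\Psi_xv$.
\begin{itemize}
\item If $|\zeta(x)|\geq0.02$, then $\mathrm{sgn}(\zeta(x))\,v'_t\geq c_0|v'|$.
\item If $|\zeta(x)|\leq0.03$, then $v'_p\geq c_0|v'|$.
\end{itemize}
\end{lemm}
\begin{proof}
For every $v$ we have $d\Psi_xv=v+b(t)v_q\,\hat e(mq)+O(|v|/m)$. The main term is bounded and unipotent. So $\Psi$ is a local diffeomorphism homotopic to the identity, hence a diffeomorphism.

If $K(t)=K_p$, then $\zeta=0$ and $v'=v$, and the conclusion is clear. Otherwise normalize $v_q=1$, so that $v$ and $v'$ are bounded and $|v_t|\leq0.01$. We have $v_p+b(t)\geq0.1$: indeed $v_p\geq0.1$ on $K_0$, while $v_p\geq-10$ and $b=11$ in the case of $K_q$. Both assertions now follow from
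$$v'_t=v_t+\zeta+O(1/m),\qquad v'_p\geq v_p+b-2|\zeta|+O(1/m).\qedhere$$
\end{proof}

Fix such an $m$. Fix an integer $N\geq2$ so large that $L(t,p,q):=(t,Np,Np+q)$ maps the cone $\{v_p\geq c_0|v|\}$ into $K'_0$. Call a smooth function $a:\T^3\to\R$ \emph{admissible} if
$$a\zeta\geq0,\qquad a=0\text{ on }\{|\zeta|\leq0.02\},\qquad|a|>\frac{\|L\|}{c_0\varepsilon_0}\text{ on }\{|\zeta|\geq0.03\}.$$
Admissible functions form a nonempty convex set. Define a matrix $\Theta_a(x,\tau)$ by
$$\Theta_a(x,\tau)v:=Lv'+a(x)\,v'_t\,e(\tau),\qquad v'=d\Psi_xv.$$
Its determinant is $N\det d\Psi_x$. For admissible $a$,
\begin{equation}\label{eq:cone}
\forall x,\tau,\qquad\Theta_a(x,\tau)K(t)\subset K'(\tau).
\end{equation}
Indeed, let $v\in K(t)\setminus\{0\}$. If $|\zeta|\leq0.03$, then $Lv'\in K'_0$ and $av'_t\geq0$, and we conclude by convexity. If $|\zeta|\geq0.03$, then $\varepsilon_0\,av'_t>|Lv'|$, and we conclude by \eqref{eq:ball}.

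For a large integer $n$ and a parameter $y\in\T^3$, set
$$g(x,y):=Y+a(x)\,G(Y_t),\qquad Y:=nL\Psi(x)+y.$$
The $t$-coordinate of $g$ is $Y_t$, and as $n\to\infty$,
\begin{equation}\label{eq:dg}
\partial_xg=n\,\Theta_a(x,Y_t)+O(1),\qquad\partial_yg=O(1).
\end{equation}

\subsection{A segment which covers itself many times}
Choose $x_0=(t_0,p_0,q_0)$ such that $K(t_0)=K_q$, $\zeta(x_0)>0.03$ and $e_p(t_0)/e_q(t_0)$ is irrational. Choose $r<1/(20d_s)$ so small that the first two properties hold on $B:=B(x_0,3r)$. Set
$$e_0:=e(t_0)/|e(t_0)|,\qquad\gamma:=\{x_0+\tau e_0:|\tau|\leq r\}.$$
Fix an admissible function $a_0$. For large $R$, choose an admissible $a_R$ such that $|a_R|\leq R$, $a_R=R$ on $\gamma$, and $a_R=a_0$ outside a tube around $\gamma$ of volume at most $R^{-2}$.

\emph{From now on, positive constants $c,C$ depend neither on $R$ nor on $n$. The integer $n$ is large in terms of $R$, and the constants in $O(\cdot)$ may depend on $R$.} In particular $\int a_R^2\leq C$.

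A \emph{strand} is an arc $\{x_0+\tau e_0+\varphi(\tau):|\tau|\leq2r\}$, where $\varphi\perp e_0$ is smooth and $\|\varphi\|_{C^1}\leq\varepsilon$. Let $\chi$ be a smooth cutoff supported in $B(x_0,2r)$ and equal to $1$ on $B(x_0,3r/2)$. Set
$$X_\varphi(x):=-\chi(x)\,\varphi(\langle x-x_0,e_0\rangle).$$
We fix $\varepsilon<r/2$ so small that, for every strand,
\begin{equation}\label{eq:X}
\|dX_\varphi\|\leq1/10,\qquad(\Id+s\,dX_\varphi)K'_q\subset K''_q\quad\text{for all }s\in[0,1].
\end{equation}
The map $\Id+X_\varphi$ sends the part $|\tau|\leq r$ of the strand onto $\gamma$.

Let $g_0:=g(\cdot,0)$ for the amplitude $a=a_R$. By \eqref{eq:dg}, it lifts to a diffeomorphism $\tilde g_0$ of $\R^3$ whose inverse has Lipschitz constant $O(1/n)$.
\begin{lemm}\label{lem:strands}
For large $R$, the curve $\tilde g_0(\gamma)$ contains at least $cnR$ translates of strands, by pairwise distinct vectors $l_j\in\Z^3$.
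\end{lemm}
\begin{proof}
By Lemma \ref{lem:shear}, along $\gamma$ we have $\dot Y_t\geq cn$ and $|\dot Y|\leq Cn$. We can therefore parametrize $\tilde g_0(\gamma)$ by its $t$-coordinate, which ranges over an interval of length at least $cn$. In this parametrization, the velocity differs from $R\,e(t)$ by at most $C$.

The linear flow in the direction $e_0$ is minimal on $\{t_0\}\times\T^2$. So there are $\ell,\delta>0$ with the following property: every smooth arc of length $\ell$ which stays within $\delta$ of a plane $t=t_0+i$, $i\in\Z$, and whose unit tangent stays within $\delta$ of $e_0$, contains an integer translate of a strand.

For a small fixed $\delta'$ and large $R$, each of the at least $cn$ parameter intervals $|t-t_0-i|\leq\delta'$ gives an arc of length at least $cR$ which satisfies these two conditions. It contains at least $cR$ disjoint translates of strands. Their translation vectors are distinct, because the arc is a graph over $\R e_0$. Translation vectors coming from different intervals have different $t$-components.
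\end{proof}

Let $\varphi_j$ be the functions describing these strands. The sets $V_j:=\tilde g_0^{-1}(B+l_j)$ are disjoint, meet $\gamma$ and have diameter $O(1/n)$. So they lie in $B$, and we may regard them as disjoint subsets of $\T^3$. Define a smooth map $X:\T^3\to\R^3$ by $X:=X_{\varphi_j}\circ g_0$ on $V_j$ and $X:=0$ elsewhere. Then
\begin{equation}\label{eq:cover}
g_0+X\text{ maps at least }cnR\text{ disjoint subarcs of }\gamma\text{ diffeomorphically onto }\gamma.
\end{equation}

\subsection{The Anosov diffeomorphism}
Write the points of $\T^d$ as $z=(\xi,w)$, where
$$\xi=(x,x',x'')\in\T^3\times\T^{d_c-2}\times\T^{k-1},\qquad w\in\T^{d_s}.$$
Set $\Pi z:=\xi$ and $\xi_0:=(x_0,0,0)$. Choose an integer $\Lambda>N$, depending on $R$, such that the matrices $(\Id+s\,dX_\varphi)\Theta_a(x,\tau)$ and their inverses have norm at most $\Lambda/2$ whenever $|a|\leq R$ and $s\in[0,1]$. We take $n$ to be a multiple of $\Lambda$, and we set $\mathbf L:=\diag(L,\Lambda^{-1}\Id,\Lambda\,\Id)$.

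\subsubsection{The linear part}
Let $U\in\mathrm{SL}_d(\Z)$ add the coordinate $p$ to the coordinate $q$. Let $E$ be the cyclic shift $(z_i)\mapsto(z_{i-1})$ followed by $U$. Define
$$A:=\diag(n\mathbf L,0)+E.$$
The matrix $U^{-1}A$ is the sum of the cyclic shift and of a diagonal matrix with a zero diagonal entry. So $\det A=\pm1$. The lower blocks of $E$ are
$$E_{21}\xi=(\xi_{\rm last},0,\dots,0),\qquad E_{22}w=(0,w_1,\dots,w_{d_s-1}).$$
For large $n$, the map $\kappa\mapsto(E_{21}+E_{22}\kappa)(n\mathbf L+E_{11}+E_{12}\kappa)^{-1}$ is a contraction of the unit ball of matrices. Its fixed point $\kappa$ satisfies
\begin{equation}\label{eq:kappa}
\kappa=O(1/n),\qquad n\kappa\mathbf L=E_{21}+O(1/n).
\end{equation}
Set $\varpi(\xi,w):=w-\kappa\xi$. The fixed point equation says that $\varpi A=Q\varpi$, where $Q:=E_{22}-\kappa E_{12}$. The matrix $Q$ is invertible because $A$ is. Its spectral radius is less than $1$ because $E_{22}$ is nilpotent. Let $\mathcal F$ be the linear foliation parallel to $\ker\varpi$. We use $\xi$ as a coordinate on its leaves, and we use the flat metric for which $(\xi,\varpi)$ are orthonormal coordinates.

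\subsubsection{The map}
Fix a smooth map $(y,y',y''):\T^d\to\T^{d-d_s}$ which is homotopic to $\Pi E$ and vanishes on the cube of side $1/2$ centered at $(\xi_0,0)$. One obtains it by composing $\Pi E$ with a product of degree one circle maps, each collapsing an interval to $0$. Let $\chi_0(x',x'',w)$ be a smooth cutoff, equal to $1$ where all its arguments have modulus at most $1/8$, and supported where they all have modulus less than $1/4$. Define
$$\phi(z):=\Big(g(x,y(z))+\beta\chi_0X(x),\ \ \frac n\Lambda x'+y'(z),\ \ n\Lambda x''+y''(z)\Big).$$
The parameters $(a,\beta)$ range over the path which goes linearly from $(a_0,0)$ to $(a_R,0)$ and then to $(a_R,1)$. The map $\phi$ is homotopic to $\Pi A$. We lift it by the same formula, using the lift of $(y,y',y'')$ which vanishes on the cube, and we set
$$F(z):=\big(\phi(z),\ \kappa\phi(z)+Q\varpi(z)-E_{21}\xi_0\big).$$
Then $F(z+l)=F(z)+Al$ for $l\in\Z^d$. So $F$ induces a smooth map $f$ of $\T^d$.

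\begin{lemm}\label{lem:anosov}
For large $n$, $f\in\mathcal A_{d_s,d_c,d_u}(\T^d)$ along the whole path, and $E_{cu}=T\mathcal F$. At points with $x\in B$, the subspace $\R e_0\oplus0\oplus\R^{k-1}$ of $T\mathcal F$ is transverse to $E_c$.
\end{lemm}
\begin{proof}
Since $\varpi\circ F-Q\varpi$ is constant, $f$ preserves $\mathcal F$, and $df$ acts by $Q$ on the quotient by $T\mathcal F$. By \eqref{eq:dg},
\begin{equation}\label{eq:leaf}
df_z|_{T\mathcal F}=n\big(\diag(\Theta(z),\Lambda^{-1}\Id,\Lambda\,\Id)+O(1/n)\big).
\end{equation}
Here $\Theta(z)=\Theta_a(x,Y_t)$, multiplied on the left by $\Id+\beta\chi_0\,dX_{\varphi_j}$ if $x\in V_j$. On the support of $\beta\chi_0X$ we have $y=0$, and both $g_0(x)$ and the $x$-coordinate of $f(z)$ lie in $B$. So \eqref{eq:cone} and \eqref{eq:X} give, at every point,
$$\Theta(z)K(t(z))\subset K''(t(fz)).$$

By \eqref{eq:leaf}, $df$ expands $T\mathcal F$. Thus $f$ is a local diffeomorphism with $\det A=\pm1$, hence a diffeomorphism. Since the quotient is contracted, $T\mathcal F$ has a contracted invariant complement, given by the usual geometric series. So $f$ is Anosov, and it is transitive by \S\ref{sec:nil}.

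It remains to split $T\mathcal F$. Consider the triples $(i,\Theta,j)$ with $i,j\in\{p,0,q\}$, $\|\Theta^{\pm1}\|\leq\Lambda/2$ and $\Theta K_i\subset K''_j$. Their bi-infinite concatenations form a compact shift space which does not depend on $n$. Over it, the cocycle $\Theta$ maps a continuous field of proper closed convex cones strictly into itself. Such a cocycle has a dominated splitting $N_c\oplus N_u$, where the line $N_u$ meets the interior of the cone and the plane $N_c$ meets the cone only at $0$, see \cite{Ru}. By the choice of $\Lambda$, the bundle $N_u\oplus\R^{k-1}$ dominates $N_c\oplus\R^{d_c-2}$ for the block diagonal cocycle.

A dominated splitting over a compact base persists, with nearby bundles, under small perturbations of the cocycle. We apply this after enlarging the base by all sequences of error matrices of norm at most $1$. It follows that for large $n$, \eqref{eq:leaf} has such a splitting along every orbit, with uniform constants. This is the splitting $E_c\oplus E_u$. The last assertion holds because $e_0\in K_q$.
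\end{proof}

\subsection{Entropy estimates}
Set $\lambda_0:=n(n\Lambda)^{k-1}$. The eigenvalues of $A/n$ converge to those of $\diag(\mathbf L,0)$, so $\lambda_u/\lambda_0\to N$. Together with \eqref{eq:leaf}, this gives for large $n$
\begin{equation}\label{eq:bounds}
\lambda_u\geq\lambda_0,\qquad\Jac^u\leq C\lambda_0\sqrt{1+a^2},\qquad\max\Jac^{cu}\leq C\min\Jac^{cu}.
\end{equation}
From now on, $f_0$ is the map with parameters $(a_0,0)$ and $f$ is the map with parameters $(a_R,1)$.

\begin{lemm}\label{lem:upper}
One has $\htop(f_0)\leq\ln\lambda_0+C$ and $h^u_{\mu_{J^c_f}}(f)\leq\ln\lambda_0+C$.
\end{lemm}
\begin{proof}
The first bound is immediate from \eqref{eq:bounds}. For the second, set $W:=1+a_R^2$ and
$$Z_j:=\sup_{\mathcal C}\int_{\mathcal C}\prod_{i<j}W\circ f^i\,d\xi,$$
where $\mathcal C$ ranges over the unit coordinate cubes in the leaves of $\mathcal F$. Given $\mathcal C$, tile the leaf containing $f(\mathcal C)$ by unit cubes, and consider the tiles $\mathcal C'$ which meet $f(\mathcal C)$. The sets $f^{-1}\mathcal C'$ have diameter $O(1/n)$. So they lie in the concentric cube $3\mathcal C$, and $W$ varies by a factor at most $2$ on each of them. By a change of variables and \eqref{eq:bounds},
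$$\int_{f^{-1}\mathcal C'}\prod_{i\leq j}W\circ f^i\leq\frac{\sup_{f^{-1}\mathcal C'}W}{\min\Jac^{cu}}\,Z_j\leq CZ_j\int_{f^{-1}\mathcal C'}W.$$
We sum over $\mathcal C'$. Since $\int_{3\mathcal C}W=3^{d-d_s}\int_{\T^3}W\leq C$, we get $Z_{j+1}\leq CZ_j$. Haar measure is an average of the volumes of unit cubes in leaves, so Lemma \ref{lem:RPF} yields $\widehat P(\ln W)\leq C$.

Let $\mu:=\mu_{J^c_f}$. By the variational principle and \eqref{eq:bounds},
$$P+\int\ln\Jac^u\,d\mu=h_\mu(f)+\int(2\ln\Jac^u-\ln\Jac^{cu})\,d\mu\leq2\ln\lambda_0+C+\widehat P(\ln W).$$
Since $P\geq\ln\lambda_u\geq\ln\lambda_0$, the second inequality of \eqref{eq:LY} concludes the proof.
\end{proof}

\begin{lemm}\label{lem:lower}
One has $\htop(f)\geq\ln\lambda_0+\ln R-C$.
\end{lemm}
\begin{proof}
Set $\Delta:=\gamma\times\{0\}\times[-r,r]^{k-1}$ and $\Omega:=\{w:|w_i|\leq i/(10d_s)\text{ for all }i\}$. For $w\in\Omega$, consider the $k$-dimensional disc
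$$\Delta_w:=\{(\xi,\,w+\kappa(\xi-\xi_0)):\xi\in\Delta\},$$
which lies in a leaf of $\mathcal F$. On $\Delta_w$ we have $(y,y',y'')=0$ and $\chi_0=1$. So $\phi$ is there the product of $g_0+X$ with the multiplications by $n/\Lambda$ and $n\Lambda$. By \eqref{eq:cover}, it maps at least $cR\lambda_0$ disjoint subdiscs of $\Delta$ diffeomorphically onto $\Delta$.

The map $\Psi$ does not change $q$, so $(\Psi(x),x',x'')$ has the same last coordinate as $\xi$. By \eqref{eq:kappa}, the $w$-coordinate of $F$ on $\Delta_w$ is therefore
$$E_{21}(\xi-\xi_0)+E_{22}w+O(1/n).$$
For large $n$ this lies in $\Omega$, since $r<1/(20d_s)$. As $f$ preserves $\mathcal F$, it maps the part of $\Delta_w$ above each subdisc onto a disc $\Delta_{w'}$, with $w'\in\Omega$ depending continuously on $w$. By induction,
$$\Vol(f^j\Delta_w)\geq(cR\lambda_0)^j\,\Vol(\Delta).$$

It remains to find $w$ such that $\Delta_w$ lies in a strong unstable leaf. Fix one subdisc. Brouwer's theorem gives $w\in\Omega$ with $w'=w$, so that $f^{-1}\Delta_w\subset\Delta_w$. For every $j$, the tangent space of $\Delta_w$ at $z$ is the image under $df^j$ of its tangent space at $f^{-j}z$. By Lemma \ref{lem:anosov} and compactness, the latter is uniformly transverse to $E_c$ in $E_{cu}$. Domination now forces $T\Delta_w=E_u$.
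\end{proof}

\begin{proof}[Proof of Theorem \ref{theo3}]
Choose $R$ large in terms of $D$, and then $n$ large. By Lemmas \ref{lem:upper} and \ref{lem:lower}, both $h^u_{\mu_{J^c_f}}(f)$ and $\htop(f_0)$ are less than $\htop(f)-D$. In particular $f$ does not satisfy \eqref{eq:main}. By Theorem \ref{theo1} and \eqref{eq:chain}, $\ln\lambda_u<P(J^c_f)$. Lemma \ref{lem:anosov} provides the path from $f_0$ to $f$, and structural stability shows that the two maps are conjugate.
\end{proof}

\end{document}
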